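\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{Climbing the random hypercube without detours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q^d_p$ be the percolated $d$-dimensional hypercube with $p=\frac{\alpha}{d}$. A path is increasing if each of its steps turns a zero into a one. Anastos, Diskin, Elboim and Krivelevich proved that for $\alpha<e$ a longest increasing path in $Q^d_p$ \textbf{whp} misses a constant fraction of the layers, while for $\alpha>e$ it has length $d-2$, $d-1$ or $d$, with explicit limiting probabilities.

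We give a short, self-contained proof of this theorem, which also covers $\alpha=e$. The idea is to lower $p$ until a typical increasing path between two small sets of vertices shares no edge with any other such path. The second moment of the number of these solitary paths requires no calculation.
\end{abstract}

\section{Introduction}
\subsection{Background and main result}
The \textit{hypercube} $Q^d$ has vertex set $\{0,1\}^d$, with an edge between any two vertices at Hamming distance one. Declare each edge \textit{open} with probability $p$, independently, and write $Q^d_p$ for the subgraph of open edges. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Bollob\'as, Kohayakawa and \L{}uczak \cite{BKL} showed that a giant component appears at $p=\frac1d$. For $p=\frac{\alpha}{d}$ with $\alpha>1$, it \textbf{whp}\footnote{With probability tending to one as $d\to\infty$.} covers a $(\zeta_\alpha+o(1))$-fraction of the vertices, where $\zeta_\alpha\in(0,1)$ is given by
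\begin{equation}\label{eq: zeta}
\zeta_\alpha=1-e^{-\alpha\zeta_\alpha}.
\end{equation}

Call a path \textit{increasing} if every step changes a coordinate from $0$ to $1$, and let $\ell(Q^d_p)$ be the largest number of edges in an open increasing path. This parameter has its transition later, at $p=\frac ed$. Fill and Pemantle \cite[Theorem 3.2]{FP} proved that $\PP\big(\ell(Q^d_p)=d\big)$ tends to $0$ if $\alpha<e$ and to $\zeta_\alpha^2$ if $\alpha\ge e$, and Pinsky \cite{P} studied the number of increasing paths of length $d$. The following more complete picture is due, for $\alpha\neq e$, to Anastos, Diskin, Elboim and Krivelevich \cite{ADEK}.

\begin{theorem}\label{th: main}
Fix $\alpha\ge0$ and set $p=\frac{\alpha}{d}$.
\begin{enumerate}[(a)]
\item If $\alpha<e$, then \textbf{whp} $\ell(Q^d_p)\le\delta d$ for some constant $\delta=\delta(\alpha)\in[0,1)$. \label{sub}
\item If $\alpha\ge e$, then \textbf{whp} $\ell(Q^d_p)\ge d-2$, and \label{super}
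\[
\PP\big(\ell(Q^d_p)=d\big)=(1+o(1))\zeta_\alpha^2,\qquad
\PP\big(\ell(Q^d_p)=d-1\big)=(1+o(1))\,2\zeta_\alpha(1-\zeta_\alpha).
\]
\end{enumerate}
\end{theorem}

Our contribution is a simpler proof of part \ref{super}. It makes no distinction between $\alpha>e$ and $\alpha=e$, so it also answers the question about the critical point raised in the arXiv version of \cite{ADEK}.

The earlier proofs estimate, for every $i$, how many increasing paths share exactly $i$ edges with a given one. Fill and Pemantle do this separately in three ranges of $i$, and then apply the second moment method conditionally on the first and last few layers. In \cite{ADEK}, a cruder overlap count gives a path of length $d$ with probability at least $d^{-5}$. This is then amplified by growing trees that lead into $d^{10}$ disjoint subcubes. The streamlined treatment of the first-passage analogue by Kistler, Schertzer and Schmidt \cite{KSS} also rests on overlap counts. The proof below needs neither overlap counts nor amplification.

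Several ingredients are borrowed. Part \ref{sub} is the first moment argument of \cite{ADEK}. Treating a bounded number of layers at each end as a branching process goes back to \cite{FP}. Counting only those copies of a subgraph that share no edge with another copy is an old device in random graphs; see, for example, Bollob\'as \cite{B}. The closest idea on the hypercube that we know of is Martinsson's count of `uncontested' particles in unoriented first-passage percolation \cite{M}, which gives a probability bounded away from zero that is then bootstrapped. The step we believe to be new is Lemma \ref{l: crossing}, in which lowering $p$ makes such a count give a probability close to one directly.

Section \ref{s: outline} sketches the argument. Section \ref{s: prelim} fixes notation and records two standard facts about branching processes. Parts \ref{sub} and \ref{super} are proved in Sections \ref{s: sub} and \ref{s: super}, respectively.

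\subsection{Proof outline}\label{s: outline}
If the all-zero and all-one vertices both percolate, then a few steps away from them we find sets $U$ and $V$ of $K$ vertices each, where $K$ is a large constant. If one of them does not percolate, we take the corresponding set from the adjacent layer, and lose one edge. The task is to join $U$ to $V$ across the $n=d-O(1)$ layers of edges in between.

Lower the edge probability to a value $q$ for which $\varepsilon=n!q^n$ is small. A path from $U$ to $V$ has \textit{two} free ends, so the expected number of open ones is $K^2\varepsilon$. Any other path that shares an edge with a given path $P$ contains a detour attached to $P$. A detour has at most \textit{one} free end, and the expected number of open detours turns out to be $O(K\varepsilon+K/n)$. With $\varepsilon=K^{-3/2}$, the first expectation is large and the second is small. So almost nothing is lost by counting only the paths with no open detour. These are pairwise edge-disjoint, which makes their second moment immediate.

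\section{Preliminaries}\label{s: prelim}
Let $L_i$ be the layer of vertices with exactly $i$ ones, and let $\zero$ and $\one$ be the vertices of $L_0$ and $L_d$. We write $u<v$ if $u\ne v$ and $u$ is coordinatewise at most $v$. Vertices $u\in L_i$ and $v\in L_{i+g}$, with $g\ge1$, are joined by exactly $g!$ increasing paths if $u<v$, and by none otherwise. A path is \textit{open} if all its edges are open, and $A\to B$ denotes the event that some open increasing path leads from $A$ to $B$. Put
\[
R_k\coloneqq\{u\in L_k\colon \zero\to u\},\qquad R_k'\coloneqq\{v\in L_{d-k}\colon v\to\one\}.
\]
For $d>2k$ these sets depend on disjoint sets of edges, and by symmetry their sizes have the same distribution.

Let $Z_k$ be the size of the $k$-th generation of a Galton--Watson process with $Z_0=1$ and offspring distribution $\mathrm{Po}(\alpha)$, where $\alpha>1$. Its survival probability is $\zeta_\alpha$ (see \cite[Chapter I]{AN}).

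\begin{lemma}\label{l: gw}
As $k\to\infty$, we have $\PP(Z_k>0)\to\zeta_\alpha$, and $\PP(0<Z_k<K)\to0$ for every fixed $K$.
\end{lemma}
\begin{proof}
The events $\{Z_k>0\}$ decrease to the event of survival. The events $\{Z_k>0=Z_{k+1}\}$ are disjoint, so their probabilities tend to zero, and these probabilities are at least $e^{-\alpha K}\PP(0<Z_k<K)$.
\end{proof}

\begin{lemma}\label{l: local}
Let $p=\frac{\alpha}{d}$ and fix $k$. Then $|R_k|$ converges in distribution to $Z_k$ as $d\to\infty$.
\end{lemma}
\begin{proof}
We use induction on $k$, starting from $R_0=\{\zero\}$. Condition on $R_k$, and let $r$ be its size. The number of open edges from $R_k$ to $L_{k+1}$ is $\mathrm{Bin}(r(d-k),p)$, which tends to $\mathrm{Po}(r\alpha)$ for each fixed $r$. Two vertices of $L_k$ have at most one common neighbour in $L_{k+1}$, so these edges have distinct upper ends with probability at least $1-r^2p^2$. Hence the conditional law of $|R_{k+1}|$ tends to $\mathrm{Po}(r\alpha)$, which is the law of $Z_{k+1}$ given $Z_k=r$.
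\end{proof}

\section{Proof of Theorem \ref{th: main}\ref{sub}}\label{s: sub}
We may assume $\alpha>0$. Since $\big(\frac{2e}{\alpha\gamma}\big)^\gamma\to1$ as $\gamma\to0^+$, we can fix $\gamma\in(0,1)$ with $\frac{\alpha}{e}\big(\frac{2e}{\alpha\gamma}\big)^\gamma<1$. Let $j=\lceil\gamma d\rceil$. An increasing path of length $d-j$ is specified by the sequence of coordinates it changes and the values of the other $j$ coordinates. As $d!\le e\sqrt d\,(d/e)^d$ and $j!\ge(j/e)^j$, the expected number of open such paths is at most
\[
\frac{d!}{j!}\,2^jp^{d-j}
\le e\sqrt d\left(\frac{\alpha}{e}\right)^d\left(\frac{2ed}{\alpha j}\right)^j
\le e\sqrt d\left(\frac{\alpha}{e}\right)^d\left(\frac{2e}{\alpha\gamma}\right)^{\gamma d+1}=o(1).
\]
So \textbf{whp} $\ell(Q^d_p)<d-j\le(1-\gamma)d$. \qed

\section{Proof of Theorem \ref{th: main}\ref{super}}\label{s: super}
The main step is to join two prescribed sets.

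\begin{lemma}\label{l: crossing}
There is an absolute constant $C$ with the following property. Let $K\ge1$, $n\ge K^2$ and $n!p^n\ge1$. Let $U\subseteq L_a$ and $V\subseteq L_{a+n}$ be sets of $K$ vertices each, with $u<v$ for all $u\in U$ and $v\in V$. Then $\PP(U\not\to V)\le C/\sqrt K$ in $Q^d_p$.
\end{lemma}
\begin{proof}
By enlarging $C$, we may assume that $K$, and hence $n$, is large. All implicit constants below are absolute. Define $q$ by
\[
n!\,q^n=\varepsilon\coloneqq K^{-3/2}.
\]
Then $q\le p$, so by monotonicity it suffices to prove the bound in $Q^d_q$, where we work from now on. Since $\frac1n\le\varepsilon\le1$, Stirling's formula shows that $nq$ is close to $e$; in particular $\frac52\le nq\le3$.

A \textit{crossing} is an increasing path from $U$ to $V$. The expected number of open crossings is
\[
\mu\coloneqq K^2n!\,q^n=\sqrt K.
\]
A \textit{detour} of a crossing $P$ is an increasing path of positive length that uses no edge of $P$ and leads from $P$ to $P$, from $U$ to $P$, or from $P$ to $V$. Call $P$ \textit{solitary} if it is open and none of its detours is open. Let $X$ be the number of solitary crossings.

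\medskip\noindent\textit{Solitary crossings are edge-disjoint.}
Suppose that distinct open crossings $P$ and $P'$ share an edge. Both have $n$ edges, so $P'$ has an edge outside $P$. Extend this edge to a maximal subpath $D$ of $P'$ that uses no edge of $P$. By maximality, each end of $D$ lies on $P$ or is the corresponding end of $P'$. As $D\ne P'$, at least one end lies on $P$. Thus $D$ is an open detour of $P$, and $P$ is not solitary.

Consequently, $X(X-1)$ is at most the number of ordered pairs of edge-disjoint open crossings. Each edge-disjoint pair is open with probability $q^{2n}$, and so
\begin{equation}\label{eq: second}
\EE[X^2]\le\mu+\mu^2.
\end{equation}

\medskip\noindent\textit{Open detours are rare.}
Fix a crossing $P$, and consider its detours of length $g$, where $1\le g\le n$. A detour from $U$ to $P$ ends at the unique vertex of $P$ in $L_{a+g}$, so there are at most $K$ choices for its pair of ends. The same bound holds for detours from $P$ to $V$. For detours from $P$ to $P$ there are at most $n-g+1$ choices, and none if $g=1$, since such a detour would be an edge of $P$. Each pair of ends is joined by at most $g!$ increasing paths. Writing $w_g\coloneqq g!\,q^g$, we see that $P$ has an open detour with probability at most
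\[
\eta\coloneqq2Kq+\sum_{g=2}^n(2K+n-g+1)\,w_g.
\]

Let $h=\lceil n/2\rceil$. The ratio $w_g/w_{g-1}=gq$ is at least $\frac54$ for $g\ge h$, so $w_g\le\varepsilon\,(4/5)^{n-g}$ for $h\le g\le n$. This ratio increases with $g$, so the sequence $w_g$ first falls and then rises. Hence for $3\le g\le h$ we have $w_g\le\max\{w_3,w_h\}$, where $w_h\le\varepsilon\,(4/5)^{n-h}\le\varepsilon\,(4/5)^{(n-g)/2}$. As $\sqrt{4/5}<0.9$, both cases give
\[
w_g\le w_3+\varepsilon\cdot0.9^{\,n-g}\qquad(3\le g\le n).
\]
Using $2K+n-g+1\le3n$ and $q\le\frac3n$, we obtain
\begin{equation}\label{eq: eta}
\eta\le2Kq+3nw_2+3n^2w_3+\varepsilon\sum_{j\ge0}(2K+j+1)\,0.9^{\,j}
=O\left(\frac Kn+K\varepsilon\right)=O\left(\frac1{\sqrt K}\right).
\end{equation}

\medskip\noindent\textit{Conclusion.}
Detours of $P$ use no edge of $P$, so $P$ is solitary with probability at least $q^n(1-\eta)$. Thus $\EE[X]\ge(1-\eta)\mu$, where $\eta<1$ since $K$ is large. By the Cauchy--Schwarz inequality, \eqref{eq: second} and \eqref{eq: eta},
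\[
\PP(U\to V)\ge\PP(X>0)\ge\frac{\EE[X]^2}{\EE[X^2]}\ge\frac{(1-\eta)^2}{1+1/\mu}=1-O\left(\frac1{\sqrt K}\right).\qedhere
\]
\end{proof}

From here on, $p=\frac\alpha d$ with $\alpha\ge e$, the integers $k,K\ge1$ are fixed, and $d\to\infty$. For the sets that we need to join, the condition $u<v$ follows from symmetry.

\begin{lemma}\label{l: random sets}
For each of the four choices of $A\in\{R_k,L_1\}$ and $B\in\{R_k',L_{d-1}\}$,
\[
\PP\big(|A|\ge K,\ |B|\ge K,\ A\not\to B\big)\le\frac{C}{\sqrt K}+o(1).
\]
\end{lemma}
\begin{proof}
We have $A\subseteq L_a$ and $B\subseteq L_{d-b}$ with $a,b\in\{1,k\}$. Condition on $|A|\ge K$ and $|B|\ge K$, and choose uniformly random $K$-subsets $U\subseteq A$ and $V\subseteq B$. The sets $U$ and $V$ are independent of each other and of the edges between $L_a$ and $L_{d-b}$, and their laws are invariant under permutations of the coordinates.

The vertices of $U$ have at most $Kk$ ones in total. So a given coordinate equals $1$ in some vertex of $U$ with probability at most $Kk/d$. Likewise, it equals $0$ in some vertex of $V$ with probability at most $Kk/d$. With probability at least $1-d(Kk/d)^2=1-o(1)$, no coordinate does both, and then $u<v$ for all $u\in U$ and $v\in V$.

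Finally, $n=d-a-b$ satisfies $n!p^n\ge d!p^d/(dp)^{a+b}\to\infty$, because $d!p^d\ge d!(e/d)^d\ge\sqrt d$. So for large $d$ we may apply Lemma \ref{l: crossing} conditionally on $U$ and $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}\ref{super}]
Let $\xi$ and $\xi'$ be the indicators of $R_k\ne\varnothing$ and $R_k'\ne\varnothing$. An open increasing path of length at least $k$ avoids $\zero$ if $\xi=0$, and avoids $\one$ if $\xi'=0$. It also visits each layer at most once. Hence, for $d\ge k+2$,
\[
\ell(Q^d_p)\le d-2+\xi+\xi'.
\]
Let $A=R_k$ if $\xi=1$, and $A=L_1$ otherwise. Let $B=R_k'$ if $\xi'=1$, and $B=L_{d-1}$ otherwise. An open increasing path from $A$ to $B$ extends to one from $L_{1-\xi}$ to $L_{d-1+\xi'}$, so equality holds above whenever $A\to B$. If $A\not\to B$ and $d\ge K$, then $0<|R_k|<K$, or $0<|R_k'|<K$, or one of the four events in Lemma \ref{l: random sets} occurs. By Lemmas \ref{l: local} and \ref{l: random sets},
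\[
\PP\big(\ell(Q^d_p)\ne d-2+\xi+\xi'\big)\le2\,\PP(0<Z_k<K)+\frac{4C}{\sqrt K}+o(1).
\]
The variables $\xi$ and $\xi'$ are independent, and by Lemma \ref{l: local} their means tend to $s_k\coloneqq\PP(Z_k>0)$. Therefore, for $j\in\{0,1,2\}$,
\[
\limsup_{d\to\infty}\left|\PP\big(\ell(Q^d_p)=d-2+j\big)-\binom2js_k^j(1-s_k)^{2-j}\right|\le2\,\PP(0<Z_k<K)+\frac{4C}{\sqrt K}.
\]
Let $k\to\infty$, using Lemma \ref{l: gw}, and then let $K\to\infty$. We obtain
\[
\lim_{d\to\infty}\PP\big(\ell(Q^d_p)=d-2+j\big)=\binom2j\zeta_\alpha^j(1-\zeta_\alpha)^{2-j}\qquad(j=0,1,2).
\]
These three limits are positive and sum to one, which proves the theorem.
\end{proof}

\begin{remark}
The only properties of $p$ used in the proof of part \ref{super} are $dp\to\alpha$ and $d!p^d\to\infty$. Its conclusion therefore persists slightly below $\frac ed$, for as long as the expected number $d!p^d$ of open increasing paths of length $d$ tends to infinity. If instead $d!p^d\to0$, then \textbf{whp} there is no such path, by Markov's inequality.
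\end{remark}

\end{document}
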